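\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\def\R{\mathbb{R}}
\def\T{\mathbb{T}}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}

\title{The frequency of visits in Furstenberg's theorem\\ and the speed of rigidity along $p^aq^b$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $(m_n)$ enumerate the integers $p^aq^b$, where $p$ and $q$ are multiplicatively independent. We show that for every irrational $\theta$ the points $m_n\theta$, $n\leq X$, visit any given interval of the circle $X^{1-o(1)}$ times. This holds along a sequence of values of $X$, and for all $X$ if $\theta$ is not a Liouville number.

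It follows that no weakly mixing system is rigid along $(m_n)$ at a polynomial speed. We also show that $(m_n)$ satisfies Kazhdan's inequality up to an arbitrarily small power of a logarithm, and we find the critical exponent for Furstenberg's density theorem along random subsequences.
\end{abstract}

\section{Introduction}

We write $\T=\R/\Z$, and $\|x\|$ for the distance from $x$ to the nearest integer. Throughout, $p,q\geq2$ are multiplicatively independent integers, and $(m_n)_{n\geq1}$ lists the set $\{p^aq^b: a,b\geq0\}$ in increasing order. Counting the pairs $(a,b)$ gives
\begin{equation}\label{growth}
\Big(\frac{\log m_n}{\log pq}\Big)^2\leq n\leq(1+\log_2m_n)^2 .
\end{equation}
All constants may depend on $p$ and $q$.

Furstenberg \cite{Fu} proved that a closed subset of $\T$ which is mapped into itself by multiplication by $p$ and by $q$ is either finite or equal to $\T$. Hence $(m_n\theta)$ enters every interval when $\theta$ is irrational. Our main result says how often it does so.

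\begin{theorem}\label{visits}
Let $J\subset\T$ be a nonempty open interval and let $\eta>0$. For every irrational $\theta$, the inequality
\begin{equation}\label{count}
\#\{n\leq X:\ m_n\theta\in J\}\geq X^{1-\eta}
\end{equation}
holds for infinitely many integers $X$. If $\theta$ is not a Liouville number, it holds for all sufficiently large $X$.
\end{theorem}

The second result concerns measures.

\begin{theorem}\label{measures}
Let $\eta>0$ and let $\mu$ be a probability measure on $\T$.
\begin{enumerate}
\item[(i)] If $\mu$ is not concentrated on the rational points, then
$$\sum_{n\geq1}\frac1{n^{1-\eta}}\int_\T\|m_n\theta\|^2\,d\mu(\theta)=+\infty .$$
\item[(ii)] There is a constant $C_\eta$, independent of $\mu$, such that for every integer $r\geq2$
$$\int_\T\|r\theta\|^2\,d\mu(\theta)\leq C_\eta(\log r)^\eta\,\sup_{n\geq 1}\int_\T\|m_n\theta\|^2\,d\mu(\theta).$$
\end{enumerate}
\end{theorem}

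By Theorem \ref{visits}, density for every irrational $\theta$ survives the deletion of any set of indices with counting function $O(X^{1-\epsilon})$. Much more can be deleted at random.

\begin{theorem}\label{random}
Let $\alpha>0$, and keep each $m_n$ independently with probability $n^{-\alpha}$. Let $\Lambda$ be the set of terms kept. If $\alpha<\frac12$, then almost surely $\Lambda\theta$ is dense in $\T$ for all irrational $\theta$ simultaneously. If $\alpha>\frac12$, then almost surely this fails for uncountably many $\theta$.
\end{theorem}

These results are motivated by the study of rigidity times. A sequence $(r_n)$ is a rigidity sequence for some weakly mixing system exactly when $\int\|r_n\theta\|\,d\mu\to0$ for some continuous probability measure $\mu$, see \cite{BJLR}. Fayad and Kanigowski \cite{FK} showed that this can happen although $(r_n\theta)$ is dense for every irrational $\theta$. Griesmer \cite{Gr} showed that $(r_n)$ can even be dense in the Bohr topology. Their sequences are built for the purpose.

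For the classical sequence with all irrational orbits dense, namely $(2^a3^b)$, the question of rigidity was raised in \cite{BJLR}. Badea and Grivaux \cite{BG} constructed, for each $\delta<\frac12$, a continuous probability measure with $\hat\mu(2^a3^b)>\delta$ for all $a,b\geq 0$. They asked whether $\{2^a3^b\}$ is a Kazhdan set, which would exclude rigidity by \cite{BGM}. Burton and Juschenko \cite{BJ} showed that a measure witnessing rigidity must have entropy dimension zero.

Theorem \ref{measures} needs no assumption on entropy. Applied to spectral measures, part (i) shows that if $T$ is weakly mixing and $f\in L^2$ is not constant, then
$$\|f\circ T^{m_n}-f\|_{L^2}\neq O(n^{-\epsilon})\qquad\text{for every }\epsilon>0 .$$
Part (ii) with $\eta=0$ would say that $\{m_n\}$ is a Kazhdan set. We do not settle the questions of \cite{BJLR} and \cite{BG}: for coprime $p$ and $q$, rigidity at a speed slower than every power of $n$ is not excluded. When $p$ and $q$ have a common factor such slow rigidity does occur, so in our generality one cannot take $\eta=0$ in (ii). Both parts fail for the powers of a single integer. See Remark \ref{sharp}.

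Concerning Theorem \ref{visits}, Bourgain, Lindenstrauss, Michel and Venkatesh \cite{BLMV} gave an effective rate at which the orbit of a non-Liouville number becomes dense. We ask instead for the number of returns to a fixed interval. The expansion of the map $x\mapsto px$ alone leads to about one visit for each exponent $b$, that is, to about $\sqrt X$ visits. Theorem \ref{visits} gives the optimal exponent $1$. Our constants are not effective.

The proof compares the base $p$ expansions of the numbers $q^b\theta$. From Evertse's theorem on sums of $S$-units \cite{Ev}, a consequence of the Subspace Theorem, we deduce that $x$ and $q^hx$ cannot both have sparse expansions near a nonzero digit, in a window of length comparable to $h$. The principle that sparse expansions produce impossible relations between powers of $p$ and $q$ goes back to Senge and Straus \cite{SS} and Stewart \cite{St}. A related use of the Subspace Theorem, for runs of digits in multiples of $3^h$, appears in \cite{DS}. By itself this principle controls only a bounded range of scales. We apply it at all scales and to all pairs of exponents $b,b'$ at once, and obtain a bound for the harmonic mean of the numbers of nonzero digits (Proposition \ref{harmonic}).

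\section{Proof of Theorem \ref{visits}}

\begin{definition}
For $x\in\R$ and $a\in\Z$, let $r_a(x)$ be the integer such that $p^ax-r_a(x)\in[-\frac12,\frac12)$. The \emph{digits} of $x$ are the integers
$$d_a(x)=r_{a+1}(x)-p\,r_a(x),$$
and $D(x)=\{a\in\Z: d_a(x)\neq0\}$. For an integer $L\geq1$, an \emph{$L$-cell} is a set of the form $[jL,(j+1)L)\cap\Z$ with $j\in\Z$.
\end{definition}

We have $d_a(x)=p\,(p^ax-r_a(x))-(p^{a+1}x-r_{a+1}(x))$. Hence $|d_a(x)|\leq\frac{p+1}2<p$, and
\begin{equation}\label{support}
\Big\{a:\|p^ax\|>\frac1{2p}\Big\}\subset D(x)\subset\Big\{a:\|p^ax\|\geq\frac1{2p}\Big\}.
\end{equation}
A nonzero digit is not divisible by $p$. Looking at the largest element of $E$, we see that
\begin{equation}\label{nonzero}
\sum_{a\in E}d_a(x)p^{-a-1}\neq0\qquad\text{for every finite nonempty }E\subset D(x).
\end{equation}

Call a vanishing sum \emph{minimal} if none of its proper nonempty subsums vanishes. We use the following case of \cite[Corollary 1]{Ev}.

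\medskip
\noindent\textbf{Evertse's theorem.} \emph{Let $S$ be a finite set of primes and $s\geq2$. For an integer $z\neq0$, let $z^*$ be the largest positive divisor of $z$ having no prime factor in $S$. There are only finitely many tuples $(z_1,\dots,z_s)$ of nonzero integers with greatest common divisor $1$ such that $z_1+\dots+z_s=0$ is minimal and $z_1^*\cdots z_s^*\leq(\max_i|z_i|)^{1/2}$.}
\medskip

In the next lemma it is essential that $\kappa$ does not depend on the number of terms.

\begin{lemma}\label{unit}
There is $\kappa>0$, and for every $k\geq2$ there is $C(k)$, with the following property. Let $\sum_{i=1}^sc_ip^{a_i}q^{b_i}=0$ be minimal, where $2\leq s\leq k$, the $c_i$ are nonzero integers and $a_i,b_i\in\Z$. Then for all $i,j$
$$|a_i-a_j|+|b_i-b_j|\leq\kappa\sum_{l=1}^s\log|c_l|+C(k).$$
\end{lemma}

\begin{proof}
Let $S$ be the set of primes dividing $pq$, and put $t_i=p^{a_i}q^{b_i}$ and $P=\prod_l|c_l|$. Choose a rational $\lambda$ such that the numbers $z_i=\lambda c_it_i$ are integers with greatest common divisor $1$, and put $Z=\max_i|z_i|$. For a prime $\ell\notin S$, the $\ell$-adic valuation of $\lambda$ is $v_\ell(\lambda)=-\min_iv_\ell(c_i)\leq0$. So $z_i^*$ divides $c_i$, and $z_1^*\cdots z_s^*\leq P$. By Evertse's theorem, either $Z<P^2$ or $(z_i)$ belongs to a finite set depending only on $k$. In both cases $Z\leq C'(k)P^2$.

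For a fraction $u/v$ in lowest terms let $H(u/v)=\max(|u|,|v|)$. Since $t_i/t_j=z_ic_j/(z_jc_i)$, we get
$$H(t_i/t_j)\leq ZP\leq C'(k)P^3.$$
On the other hand,
$$2\log H(p^aq^b)\geq\sum_{\ell\in S}|a\,v_\ell(p)+b\,v_\ell(q)|\log\ell .$$
By multiplicative independence, the right side is a norm of $(a,b)\in\R^2$. Thus $\log H(p^aq^b)\geq c_0(|a|+|b|)$ for some $c_0>0$, and we can take $\kappa=3/c_0$.
\end{proof}

We now fix an integer $A\geq2+2\kappa\log q$ and put $c_1=(1+2\kappa\log p)^{-1}$.

\begin{lemma}\label{pair}
For every integer $K\geq2$ there is an integer $L_0\geq 1$ with the following property. Let $L\geq L_0$ and $0\leq h\leq KL$ be integers, let $x\in\R$, and let $a_0\in D(x)\cup D(q^hx)$. Then the set
$$\big(D(x)\cup D(q^hx)\big)\cap[a_0-Ah,a_0+Ah]$$
meets at least $c_1h/L$ different $L$-cells.
\end{lemma}

\begin{proof}
Take $L_0\geq C(4AK+4)$, with $C(\cdot)$ as in Lemma \ref{unit}. Since the set contains $a_0$ and $c_1\leq1$, we may assume that $h\geq L$. Put $y=q^hx$, $u=a_0-Ah$ and $v=a_0+Ah$. Let $M$ be the number of $L$-cells meeting $(D(x)\cup D(y))\cap[u,v)$. Then $1\leq M\leq2AK+1$.

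The integers $e_a=q^hr_a(x)-r_a(y)$ satisfy $|e_a|\leq(q^h+1)/2\leq q^h$. From the telescoping identity
$$\sum_{u\leq a<v}d_a(x)p^{-a-1}=r_v(x)p^{-v}-r_u(x)p^{-u},$$
and the same identity for $y$, we obtain
\begin{equation}\label{relation}
e_up^{-u}-e_vp^{-v}+q^h\sum_{u\leq a<v}d_a(x)p^{-a-1}-\sum_{u\leq a<v}d_a(y)p^{-a-1}=0 .
\end{equation}
In each of the two sums, group the nonzero digits by $L$-cells. The cell $[jL,(j+1)L)$ contributes a term $c\,p^{-(j+1)L}q^h$ in the first sum, and a term $c\,p^{-(j+1)L}$ in the second, whenever it contains a nonzero digit of that sum. In each case $c$ is an integer with $|c|<p^L$, and $c\neq0$ by \eqref{nonzero}. Call these the \emph{block terms}. There are at most $2M$ of them. Call the first two terms of \eqref{relation} the \emph{end terms}, and discard those that are zero.

Now \eqref{relation} is a vanishing sum of at most $4AK+4$ nonzero terms. Split it into minimal vanishing subsums, and consider one that contains a block term from the cell of $a_0$. There are two cases.

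Suppose that this subsum contains an end term. The exponents of $p$ in the end term and in the block term differ by at least $Ah-L\geq(A-1)h$. Lemma \ref{unit} gives
$$(A-1)h\leq\kappa\,(2ML\log p+2h\log q)+L_0 ,$$
and so $h\leq2\kappa ML\log p+L_0$ by the choice of $A$.

Suppose that it contains no end term. By \eqref{nonzero} it must contain block terms coming from $x$ and block terms coming from $y$. Their exponents of $q$ differ by $h$, so Lemma \ref{unit} again gives $h\leq2\kappa ML\log p+L_0$.

Since $L_0\leq ML$, we conclude in both cases that $M\geq c_1h/L$.
\end{proof}

We next combine Lemma \ref{pair} over all scales. The loss at each step is only of order $\log K$, while the scale changes by a factor $K$.

\begin{proposition}\label{harmonic}
For every $\eta>0$ there is a constant $C$ with the following property. Let $x\in\R$, let $N\geq1$ be an integer, and let $W\subset\Z$ be a finite set which meets $D(q^bx)$ for every $0\leq b<N$. Then
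$$\sum_{0\leq b<N}\frac1{\#\big(D(q^bx)\cap(W+[-N,N])\big)}\leq CN^\eta .$$
\end{proposition}

\begin{proof}
Put $c_2=c_1/(2A+1)$. This constant does not depend on $K$, so we can fix an integer $K\geq2$ such that
$$G:=3+\frac4{c_2}(1+\log K)\leq K^\eta .$$
Let $L_0$ be given by Lemma \ref{pair}, and let $L_i=K^iL_0$. The sum to be estimated is at most $N$, so we may assume that $N\geq2AL_0$. Let $k\geq0$ be the largest integer with $2AL_k\leq N$. Define
$$W_k=W,\qquad W_{i-1}=W_i+[-AL_i,AL_i]\quad(1\leq i\leq k).$$
Then $W_0\subset W+[-N,N]$.

Write $B=\{0,\dots,N-1\}$ and $D_b=D(q^bx)$. For $b\in B$, let $\nu_i(b)$ be the number of $L_i$-cells meeting $D_b\cap W_i$. We have
$$1\leq\nu_k(b)\leq\dots\leq\nu_0(b)\leq\#(D_b\cap W_0).$$
For $1\leq i\leq k$ put $\beta_i(b)=\nu_{i-1}(b)/\nu_i(b)\geq1$.

\smallskip
\emph{Step 1. If $b,b'\in B$ lie in the same $L_i$-cell, where $1\le i\le k$, then}
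\begin{equation}\label{repulsion}
\beta_i(b)+\beta_i(b')\geq c_2\,\frac{|b-b'|}{L_{i-1}} .
\end{equation}
Let $h=|b-b'|<L_i$, and assume by symmetry that $\nu_i(b)\geq\nu_i(b')$. Choose a point of $D_b\cap W_i$ in each of the $\nu_i(b)$ cells that meet this set. Apply Lemma \ref{pair} at each chosen point, to the number $q^{\min(b,b')}x$ and with $L=L_{i-1}$. Each point yields at least $c_1h/L_{i-1}$ cells of length $L_{i-1}$ that meet $(D_b\cup D_{b'})\cap W_{i-1}$ within distance $AL_i$ of that point. An $L_{i-1}$-cell lies in a single $L_i$-cell, so it arises from at most $2A+1$ chosen points. Therefore
$$\nu_{i-1}(b)+\nu_{i-1}(b')\geq c_2\,\frac h{L_{i-1}}\,\nu_i(b).$$
Dividing by $\nu_i(b)\geq\nu_i(b')$ gives \eqref{repulsion}.

\smallskip
\emph{Step 2. For $0\leq i\leq k$ and every $L_i$-cell $I$,}
\begin{equation}\label{kraft}
\sum_{b\in B\cap I}\frac{\nu_i(b)}{\nu_0(b)}\leq L_0G^i .
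\end{equation}
This is clear for $i=0$. Let $i\geq1$, suppose that $B\cap I\neq\emptyset$, and let $I_1,\dots,I_K$ be the consecutive $L_{i-1}$-cells in $I$. Put
$$\gamma_j=\min\{\beta_i(b):b\in B\cap I_j\},$$
with $\gamma_j=+\infty$ if $B\cap I_j=\emptyset$. Choose $j_0$ for which $\gamma_{j_0}$ is smallest. We have $\gamma_j\geq1$, and by \eqref{repulsion}
$$2\gamma_j\geq\gamma_j+\gamma_{j_0}\geq c_2(|j-j_0|-1).$$
Use the first bound for $|j-j_0|\leq1$ and the second for the other $j$. This gives $\sum_j1/\gamma_j\leq G$. By the induction hypothesis,
$$\sum_{b\in B\cap I}\frac{\nu_i(b)}{\nu_0(b)}
=\sum_{j=1}^K\sum_{b\in B\cap I_j}\frac1{\beta_i(b)}\,\frac{\nu_{i-1}(b)}{\nu_0(b)}
\leq\sum_{j=1}^K\frac{L_0G^{i-1}}{\gamma_j}\leq L_0G^i ,$$
which proves \eqref{kraft}.

\smallskip
Finally, $N<2AKL_k$, so $B$ is covered by $2AK$ cells of length $L_k$. Since $\nu_k(b)\geq1$ and $K^k\leq N$, we get
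$$\sum_{b\in B}\frac1{\nu_0(b)}\leq2AKL_0\,G^k\leq2AKL_0\,N^\eta .\qedhere$$
\end{proof}

It follows that a single orbit point not too close to $0$ forces nearly $N^2$ orbit points to be far from $0$.

\begin{proposition}\label{far}
For every $\eta>0$ there is $c_\eta>0$ with the following property. Let $\theta\in\T$, and let $N\geq1$ and $M\geq0$ be integers with $\|(pq)^N\theta\|\geq2^{-M}$. Then at least $c_\eta N^{2-\eta}$ pairs of integers $a,b\geq0$ satisfy
$$a+b\leq M+(q+3)N\qquad\text{and}\qquad\|p^aq^b\theta\|\geq\frac1{2p}.$$
\end{proposition}

\begin{proof}
Let $x\in\R$ represent $\theta$, and let $W=[N,N+M+qN]\cap\Z$. For $0\leq b<N$ we have
$$\|p^Nq^bx\|\geq q^{-N}\|(pq)^Nx\|\geq2^{-M-qN}.$$
If $\|y\|\leq\frac1{2p}$, then $\|py\|=p\|y\|\geq2\|y\|$. So the inequality $\|p^aq^bx\|\leq\frac1{2p}$ cannot hold for all $a\in W$, and by \eqref{support} the set $W$ meets $D(q^bx)$.

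Let $t_b$ be the number of elements of $D(q^bx)$ in $W+[-N,N]=[0,M+(q+2)N]$. By Proposition \ref{harmonic} and the Cauchy--Schwarz inequality,
$$N^2\leq\Big(\sum_{0\le b<N}t_b\Big)\Big(\sum_{0\le b<N}\frac1{t_b}\Big)\leq CN^\eta\sum_{0\le b<N}t_b .$$
The second inclusion in \eqref{support} completes the proof.
\end{proof}

\noindent\emph{Proof of Theorem \ref{visits}.} We may assume that $\eta<1$. The set
$$Y=\{y\in\T:\ p^iq^jy\notin J\text{ for all }i,j\geq0\}$$
is closed, is mapped into itself by multiplication by $p$ and by $q$, and is disjoint from $J$. By Furstenberg's theorem it is finite, so its points are rational. Choose an integer $Q\geq1$ with $QY\subset\{0\}$.

The compact set $\{y:\|Qy\|\geq\frac1{2p}\}$ is disjoint from $Y$. It is therefore covered by the open sets $\{y:p^iq^jy\in J\}$ with $0\leq i,j\leq R$, for some $R$ depending only on $J$. Thus each pair $(a,b)$ with $\|p^aq^bQ\theta\|\geq\frac1{2p}$ yields a pair $(a+i,b+j)$, with $0\le i,j\le R$, such that $p^{a+i}q^{b+j}\theta\in J$. Each new pair is obtained at most $(R+1)^2$ times. Applying Proposition \ref{far} to $Q\theta$, we find that for every $\theta\in\T$ with $\|(pq)^NQ\theta\|\geq2^{-M}$,
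\begin{equation}\label{finite}
\#\big\{(a,b)\in\Z_{\geq0}^2:\ a+b\leq M+(q+3)N+2R,\ \ p^aq^b\theta\in J\big\}\geq\frac{c_\eta N^{2-\eta}}{(R+1)^2}.
\end{equation}
By \eqref{growth}, the pairs counted here correspond to indices $n\leq C_J(M+N)^2$.

Let $\theta$ be irrational. The numbers $\|(pq)^NQ\theta\|$ are positive, and each one that is at most $\frac1{2pq}$ is multiplied by $pq$ at the next step. So infinitely many of them exceed $\frac1{2pq}$. For these $N$ we use \eqref{finite} with $M=2pq$ and put $X=\lceil C_J(M+N)^2\rceil$. The left side of \eqref{count} is then at least a constant times $X^{1-\eta/2}$, which exceeds $X^{1-\eta}$ when $N$ is large.

If $\theta$ is not a Liouville number, there is $\tau$ with $\|r\theta\|\geq r^{-\tau}$ for all integers $r\geq2$. Then \eqref{finite} applies for every $N\geq1$ with $M=M_0N$, where the integer $M_0$ depends only on $\theta$ and $J$. Given a large $X$, take the largest $N$ with $C_J(M_0+1)^2N^2\leq X$ and conclude in the same way. \hfill$\Box$

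\begin{remark}
For Liouville numbers \eqref{count} can fail for infinitely many $X$. This is shown by examples of the kind used in \cite{Fu} to disprove equidistribution. Let $\theta=\sum_j(pq)^{-k_j}$ with $k_{j+1}=2^{k_j}$ and $k_1=1$, and let $J=(\frac14,\frac34)$. Among the $m_n\leq(pq)^{k_{j+1}/2}$, with $j$ large, only those with $\min(a,b)<k_j$ can send $\theta$ into $J$. For the corresponding $X$ there are $O(\sqrt X\log X)$ visits.
\end{remark}

\begin{remark}
Inequality \eqref{finite} also applies to rational points. Let $r>Q$ be coprime to $pq$, and let $\Gamma$ be a coset of the subgroup of $(\Z/r\Z)^\times$ generated by $p$ and $q$. Average \eqref{finite} over $\theta=u/r$, $u\in\Gamma$, with $M=N=\lceil\log_2r\rceil$. Multiplication by $p^aq^b$ permutes $\Gamma$. So the proportion of $u\in\Gamma$ with $u/r\in J$ is at least $c(J,\eta)(\log r)^{-\eta}$, however small the subgroup is.
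\end{remark}

\section{Proof of Theorem \ref{measures}}

We may assume that $\eta<1$. Let $\theta$ be irrational, and apply Theorem \ref{visits} with $J=(\frac14,\frac34)$ and with $\eta/2$ in place of $\eta$. For infinitely many $X$,
$$\sum_{n\leq X}\frac{\|m_n\theta\|^2}{n^{1-\eta}}\geq\frac{X^{1-\eta/2}}{16\,X^{1-\eta}}=\frac{X^{\eta/2}}{16}.$$
So the series diverges at every irrational point, and (i) follows by monotone convergence.

For (ii), put $\epsilon=\eta/2$ and
$$F(\theta)=\sum_{a,b\geq0}\frac{\|p^aq^b\theta\|^2}{(1+a+b)^{2+\epsilon}} .$$
The weights are summable, so
\begin{equation}\label{upper}
\int_\T F\,d\mu\leq C\sup_{n\ge 1}\int_\T\|m_n\theta\|^2\,d\mu(\theta).
\end{equation}
Here and below, $C$ and $c$ denote positive constants depending only on $\eta$. We claim that
\begin{equation}\label{lower}
F(\theta)\geq c\Big(\log\frac1{\|\theta\|}\Big)^{-\eta}\qquad\text{for all }\theta\neq0 .
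\end{equation}
If $\|\theta\|>\frac1{2pq}$, the term $a=b=0$ is enough. Otherwise let $N\geq1$ be the largest integer with $(pq)^N\|\theta\|\leq\frac12$. Then $N\leq\log(1/\|\theta\|)$ and $\|(pq)^N\theta\|>\frac1{2pq}$. Proposition \ref{far} with $M=2pq$ gives
$$F(\theta)\geq cN^{2-\epsilon}N^{-2-\epsilon}=cN^{-\eta},$$
and \eqref{lower} follows.

Next, for $r\geq2$ and $\theta\neq0$,
\begin{equation}\label{elementary}
\|r\theta\|^2\leq C(\log r)^\eta\Big(\log\frac1{\|\theta\|}\Big)^{-\eta}.
\end{equation}
If $\|\theta\|\geq r^{-2}$, this holds because $\log(1/\|\theta\|)\leq2\log r$. If $\|\theta\|<r^{-2}$, it holds because $\|r\theta\|^2\leq r^2\|\theta\|^2\leq\|\theta\|$.

By \eqref{lower} and \eqref{elementary}, we have $\|r\theta\|^2\leq C(\log r)^\eta F(\theta)$ for $\theta\neq0$, and this is trivially true for $\theta=0$. Integrating and using \eqref{upper} proves (ii). \hfill$\Box$

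\begin{remark}\label{sharp}
Let $\xi_j\in\{0,1\}$, $j\geq2$, be independent, with $\xi_j=1$ having probability $1/j$. Every individual value of the sequence $(\xi_j)$ has probability zero, so the laws of the two random series below are continuous.

(a) Two generators are needed. The law of $\sum_j\xi_jp^{-j}$ satisfies $\int\|p^a\theta\|\,d\mu\leq1/a$ for $a\geq1$, so (i) fails for the sequence $(p^a)$ when $\eta<1$. The uniform measure on $\{p^{-1},\dots,p^{-k}\}$ satisfies $\sup_a\int\|p^a\theta\|^2d\mu=O(1/k)$, while the average of $\int\|r\theta\|^2d\mu$ over $1\leq r\leq p^k$ is bounded below. So (ii) fails as well when $\eta<1$.

(b) Suppose that a prime $\ell$ divides both $p$ and $q$. Then $(m_n)$ is a rigidity sequence by \cite{BG}, and the speed can be logarithmic. Let $\mu$ be the law of $\sum_j\xi_j\ell^{-2^j}$, and multiply this series by $m_n=p^aq^b$, with $t=a+b$ large. The terms with $2^j\leq t$ become integers. For a suitable constant $C$, those with $2^j>Ct$ contribute $O(2^{-t})$. Boundedly many terms remain, and each is nonzero with probability $O(1/\log t)$. Hence
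$$\int_\T\|m_n\theta\|\,d\mu(\theta)=O(1/\log n).$$
A rigidity sequence is not a Kazhdan set \cite{BGM}, so for such $p$ and $q$ part (ii) is false with $\eta=0$.
\end{remark}

\section{Proof of Theorem \ref{random}}

Let $\alpha<\frac12$ and choose $0<\eta<\frac12-\alpha$. Fix a nonempty open interval $J$ with rational endpoints, and put
$$E_X(\theta)=\{n\leq X:\ m_n\theta\in J\}.$$
At most $2Xm_X$ points of $\T$ are sent to an endpoint of $J$ by some $m_n$ with $n\leq X$. The set $E_X(\theta)$ is constant on each arc between two consecutive such points. By \eqref{growth}, it therefore takes at most $4Xm_X\leq e^{C\sqrt X}$ values as $\theta$ varies.

A fixed set of at least $X^{1-\eta}$ indices $n\leq X$ contains no kept index with probability at most $\exp(-X^{1-\eta-\alpha})$. Since $1-\eta-\alpha>\frac12$,
$$\sum_{X\geq 1}\exp\big(C\sqrt X-X^{1-\eta-\alpha}\big)<+\infty .$$
By the Borel--Cantelli lemma, almost surely, for all large $X$, every set $E_X(\theta)$ with at least $X^{1-\eta}$ elements contains a kept index. On this event Theorem \ref{visits} shows that $\Lambda\theta$ meets $J$ for every irrational $\theta$. There are countably many intervals $J$, so the first assertion follows.

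Now let $\alpha>\frac12$. Choose an integer $k$ with $k(2\alpha-1)>1$, and put $g=4k+2$. By \eqref{growth}, the interval $[g^{t-1},g^t)$ contains $O(t)$ terms $m_n$, each with $n\geq ct^2$ when $t$ is large. (For the first claim, note that there are $O(t)$ possible exponents $b$, and $O(1)$ exponents $a$ for each of them.) The probability that at least $k$ of these terms are kept is $O(t^{k(1-2\alpha)})$, which is summable. So almost surely there is $t_0$ such that
$$\#\big(\Lambda\cap[g^{t-1},g^t)\big)\leq k\qquad\text{for all }t\geq t_0 .$$

We finish with the nested interval construction that is standard for lacunary sequences, see \cite{Po}. Let $\delta=1/(2g^2)$ and $t\geq t_0$. Let $I\subset\R$ be a closed interval of length $g^{-t}$, divided into $g$ equal closed subintervals. For $m\in\Lambda\cap[g^{t-1},g^t)$, the set $\{\theta\in I:\|m\theta\|<\delta\}$ is covered by at most two open intervals of length $2\delta/m\leq g^{-t-1}$. It therefore meets at most four of the subintervals. Hence on at least $g-4k=2$ subintervals we have $\|m\theta\|\geq\delta$ for all $m\in\Lambda\cap[g^{t-1},g^t)$.

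Repeating this for $t=t_0,t_0+1,\dots$ produces uncountably many $\theta$ such that $\|m\theta\|\geq\delta$ for all but finitely many $m\in\Lambda$. For these $\theta$ the set $\Lambda\theta$ is not dense. \hfill$\Box$

\end{document}
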